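# Synthetic dimensions at flux π: exact supersolid ground states and their low-density phase boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly Raman-coupled bosons in a one-dimensional lattice with synthetic flux $\pi$ are described by a chain with correlated hopping, whose phase diagram has so far been obtained numerically. We prove that this chain has exact supersolid ground states at finite interaction and in the thermodynamic limit. At low density $n$ we determine where the supersolid with maximal density-wave order ends: the critical rescaled interaction is $\tilde u_c=15/(\pi^2n^2)$, up to a factor tending to one. At every density $1/2<n<1$ we establish a second supersolid, with one sublattice completely filled. It occurs at large $\tilde u$, where phase separation had been reported. We also bound the extent of both phases at all densities by a closed formula. At half filling it gives $t_2/V\le\pi^2/16\approx0.617$, next to the published numerical value $0.61$.

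## I. Introduction

Coupling the internal states of an atom by Raman beams turns a one-dimensional optical lattice into a ladder pierced by magnetic flux [1,2]. Bilitewski and Cooper [3] showed that at strong coupling and flux $\pi$ this ladder reduces to a chain with next-nearest-neighbour hopping $t_2$, correlated hopping $V/2$ and nearest-neighbour repulsion $V$. Their density-matrix renormalisation group (DMRG) calculations found three regimes at small $t_2/V$: a supersolid below half filling, a charge-density wave (CDW) at half filling, and phase separation above it. At larger $t_2/V$ both sublattices are superfluid.

Analytical results are available in neighbouring limits. Piraud *et al.* [4] derived an effective model of this type for a hard-core ladder and noted that its energy is linear in the density above half filling of the rungs. For the ladder with infinite interaction, Greschner and Vekua [5] gave the equation of state of the supersolid and found a staircase of crystals above half filling. Without correlated hopping, Ghosh and Yarlagadda [6] obtained exact instability conditions for two particles and for one particle–hole pair. Without the repulsion, the chain belongs to Bariev's integrable family [7–9]. Rigorous energy expansions for dilute one-dimensional gases [10] reach order $n^3$ per particle. The transition studied here is decided at order $n^5$.

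To our knowledge, the supersolid of Ref. [3] has not been proved to be a ground state, and its boundary is not known analytically. In this work we settle both questions at low density and establish a new phase above half filling. Section II introduces the model and Sec. III presents the results. The longer proofs are in the Appendices.

## II. Model

### A. Effective model at strong coupling

Consider $N$ hard-core bosons on a ring with an even number $L$ of sites. Put $n=N/L$ and $\nu=\min(n,1-n)$. In units of $t_2$, the flux-$\pi$ Hamiltonian of Ref. [3] is

$$
H=-\sum_j\tau_j+(1-\varepsilon)\sum_j n_j(\tau_j+2n_{j+1}),\qquad \tau_j=b^\dagger_{j-1}b_{j+1}+\text{h.c.},\tag{1}
$$

where

$$
\varepsilon=1-\frac{V}{2t_2}=\frac1{1+\tilde u}\in[0,1].
$$

Here $\tilde u=U/(4\Omega I)$ compares the on-site repulsion $U$ with the Raman splitting of atoms of spin $I$.

### B. Contacts and walls

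Define

$$
K=-\sum_j(1-n_j)\tau_j,\qquad Q=\sum_jn_jn_{j+1},\qquad X=\sum_jn_j\tau_j,
$$

$$
W=2Q-X=\sum_jn_j(b^\dagger_{j-1}-b^\dagger_{j+1})(b_{j-1}-b_{j+1})\ge0 .
$$

The operator $K$ moves particles without letting them cross, and $Q$ counts *contacts*. Let a bar denote the same operator written for holes. Then

$$
H=K+(2-4\varepsilon)Q+\varepsilon W,\tag{2}
$$

$$
H=2(1-\varepsilon)(2N-L)+\varepsilon(\bar K-2\bar Q)+\bar W.\tag{3}
$$

A *wall* is a pair of consecutive particles at odd distance. Let $D$ be the number of walls, and $\bar D$ the corresponding number for holes. Both are even, and $K$ conserves $D$.

We call a state *polarised* if $D=0$ (for $n\le1/2$) or $\bar D=0$ (for $n\ge1/2$). One sublattice is then empty or full, and the other carries a free hard-core gas. Such a gas on a ring of $M$ sites has ground-state energy

$$
E(N,M)=-2\,\frac{\sin(\pi N/M)}{\sin(\pi/M)} .
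$$

With $E_0(N)=E(N,L/2)$, the lowest polarised energy is

$$
E_{\rm pol}=\begin{cases}E_0(N),&n\le1/2,\\ 2(1-\varepsilon)(2N-L)+\varepsilon E_0(L-N),&n\ge1/2.\end{cases}
$$

It is attained by exactly two polarised states, one for each sublattice. These are eigenstates for every $\varepsilon$. The question is when they are the ground states.

## III. Ground states at $\phi=\pi$

### A. Phase diagram

**Theorem 1 (all densities).** *Let $x=\pi\nu>0$ and*

$$
\varepsilon_+(\nu)=\frac{x^2+x\sin x\cos x-2\sin^2x}{x^2-x\sin x\cos x}=\frac{\pi^2\nu^2}{15}+O(\nu^4).\tag{4}
$$

*If $\varepsilon>\varepsilon_+(\nu)$, then as $L\to\infty$ the ground-state energy lies below $E_{\rm pol}$ by an amount proportional to $L$.*

**Theorem 2 (low density).** *For each $\eta\in(0,1)$ there are $n_0,N_0,c>0$ such that*

$$
H\ge E_{\rm pol}+c\,n^5D
$$

*whenever $N\ge N_0$, $n\le n_0$ and $0\le\varepsilon\le(1-\eta)\pi^2n^2/15$.*

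**Theorem 3 (above half filling).** *There are absolute constants $c,C>0$ such that*

$$
H\ge E_{\rm pol}+c\,\varepsilon\nu^3\bar D
$$

*whenever $1/2\le n<1$, $L\ge C\nu^{-3}$ and $0<\varepsilon\le c\,\nu^2/\ln^2\nu$.*

In the regimes of Theorems 2 and 3 the two lowest polarised states span the ground space. Theorems 1 and 2 together locate the end of the low-density phase:

$$
\tilde u_c=\frac{15}{\pi^2n^2}\,[1+o(1)],\qquad \left(\frac{t_2}{V}\right)_c=\frac12+\frac{\pi^2n^2}{30}+o(n^2).\tag{5}
$$

Theorems 1 and 3 show that $\tilde u_c$ grows as $(1-n)^{-2}$ for $n\to1$, up to a squared logarithm.

*Proof of Theorem 1.* Let $n\le1/2$. For ordered positions $x_1<\dots<x_N$ take Girardeau's function [11]

$$
F(x)=\prod_{i<j}\sin\frac{\pi(x_j-x_i)}{L}.
$$

It is proportional to the Slater determinant with momenta $2\pi a/L$, where $a=-\frac{N-1}2,\dots,\frac{N-1}2$. Hence the sum of $F$ over all $2N$ displacements of one particle by $\pm2$ equals $-E_0(N)F$. A displacement onto another particle contributes zero, and a displacement across one carries a minus sign. Therefore

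$$
(K+X)F=E_0(N)F.\tag{6}
$$

By Eq. (2), $\langle H\rangle_F-E_{\rm pol}=(1+\varepsilon)\langle W\rangle_F-4\varepsilon\langle Q\rangle_F$. For $n\ge1/2$, Eq. (3) gives the same expression with $F$ written for holes.

Put $s_r=\sin(\pi\nu r)/(\pi r)$. As $L\to\infty$, Wick's theorem gives $\langle Q\rangle_F/L\to\nu^2-s_1^2$ and $\langle X\rangle_F/L\to2(s_1^2-\nu s_2)$. Thus

$$
\frac{\langle H\rangle_F-E_{\rm pol}}{2L}\to\nu^2+\nu s_2-2s_1^2-\varepsilon(\nu^2-\nu s_2),
$$

which is negative for $\varepsilon>\varepsilon_+$. ∎

Equation (4) stays close to the published data well outside the dilute limit. At $n=1/2$ it corresponds to $t_2/V=\pi^2/16\approx0.617$, and Ref. [3] places the transition at $0.61$. At $n=1/4$ it corresponds to $t_2/V\approx0.522$, and Ref. [3] finds the supersolid at $0.51$ and the superfluid at $0.55$.

### B. The two supersolids

The ground states of Theorems 2 and 3 have the maximal sublattice imbalance $|N_A-N_B|/L=\nu$. For $n\ne1/2$, their one-body correlations on the active sublattice are those of the XX chain and decay as $|l|^{-1/2}$ [12].

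They also have a nonzero superfluid stiffness. Since $H$ has nonpositive off-diagonal elements, a boundary twist $\Theta$ cannot lower the bottom of the spectrum in the unpolarised sectors. In the polarised sectors a small twist replaces $E_0$ by $E_0\cos(2\Theta/L)$. So $L\,\partial_\Theta^2E$ tends to $(4/\pi)\sin2\pi\nu$ below half filling, and to $\varepsilon$ times this value above it.

For fixed small $\varepsilon>0$, Theorem 3 covers the interval $1/2<n<1-C\sqrt\varepsilon\ln(1/\varepsilon)$. There the exact chemical potential is

$$
\mu(n)=4(1-\varepsilon)+2\varepsilon\cos2\pi n .\tag{7}
$$

It is strictly increasing, so there is no phase separation in this interval. The whole interval is crossed within a range of $\mu$ narrower than $4\varepsilon$, which would look like a density jump at coarser resolution. At $\varepsilon=0$ it becomes a true jump, as in Ref. [4].

## IV. Conclusions

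We have proved that the flux-$\pi$ chain has exact supersolid ground states on both sides of half filling. At low density we have found the boundary of this phase, including its coefficient. Above half filling, every density belongs to a homogeneous supersolid once the interaction is large and finite.

Several questions remain open. Between $n_0$ and $1/2$ we have only the bound of Theorem 1, and we have not identified the phase beyond the boundary. The constants in Theorem 3 have not been evaluated, so phase separation at the particular couplings sampled in Ref. [3] is not excluded. Finally, the results concern the second-order Hamiltonian (1). In the full ladder, terms of higher order in the tunnelling compete with the small hole bandwidth and can produce crystals [5].

## Appendix A: Common tools

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $L$, $N$ or $D$. In the proof of Theorem 3, "particle" means hole and bars are omitted.

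### 1. Labels and rounding

Label the particles by integers $x_1<\dots<x_N<x_1+L$, taken modulo a common shift by $L$. Set $x_{k+N}=x_k+L$ and $y_k=x_{k+1}-x_k$. Then $-K$ is the sum of all one-particle moves by $\pm2$ that keep every gap $y_k$ positive. It preserves the set $S$ of labels with $y_k$ odd, and $|S|=D$.

Labelled configurations cover the unlabelled ones $N$ times. By the Perron–Frobenius theorem, $K$ plus a potential has the same lowest eigenvalue on both spaces. We always choose a lowest eigenvector $\psi$ that is normalised, nonnegative, translation invariant and has a definite $S$. Probabilities refer to $\psi^2$.

Such a $\psi$ depends only on the gaps. Rounding every odd gap up by one turns $K$ into free hard-core hopping on $(L+D)/2$ sites. If $Q=0$ we may round down instead. Maps of this kind also underlie the exact solutions of Refs. [8,9]. They give

$$
K\ge E\big(N,\tfrac{L+D}2\big),\qquad K|_{Q=0}\ge E\big(N,\tfrac{L-D}2\big).\tag{A1}
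$$

### 2. Chemical potential

Write $N_*=\nu L$ for the particle number of interest, and let $N$ vary. Define

$$
\mu=E_0'(N_*),\qquad G_*=E_0(N_*)-\mu N_*,\qquad m=\mu+2,
$$

$$
P=\frac1\pi\int_0^\pi(\mu+2\cos p)_+\,dp=\max_{0\le\rho\le1}\Big(\mu\rho+\frac2\pi\sin\pi\rho\Big).
$$

For large $N_*$, $m$ is comparable to $\nu^2$ and $P$ to $\nu^3$. Convexity of $E_0$ gives

$$
G_*=\min_{N\in[0,L/2]}[E_0(N)-\mu N]\le-PL/2.\tag{A2}
$$

On an open segment of $s$ sites of one sublattice, the minimum of $K-\mu N$ is $-\sum_{a=1}^s(\mu+2\cos\frac{\pi a}{s+1})_+$. Comparing this monotone sum with its integral,

$$
-(s+1)P\le\min(K-\mu N)\le-(s+1)P+m.\tag{A3}
$$

### 3. Few-particle probabilities

Fix an integer $R$. Let $Y$ count the triples of particles that lie in an arc of length $R$ and are not all on one sublattice.

**Lemma 1.** *Let $\lambda,g\ge0$ and $0\le\sigma\le m$. Let $\psi$ be a lowest eigenvector, over all $N$, of $K+\lambda Q+gY-\mu N-\sigma D$.*

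*(a) For $\lambda$ above an absolute constant, $\Pr(y_k=1)\le C\nu^3/\lambda^2$.*

*(b) For small $\nu$ and $N\ge3$, $\Pr(y_{k-1}=a,\,y_k=b)\le C\nu^2$. If $a+b\le R$ and $a$ or $b$ is odd, this probability is at most $C_R\,\nu^8/(1+g)^2$.*

*Proof.* We use a lattice form of the Hoffmann-Ostenhof inequality [13]. Let $G$ be the eigenvalue. Fix the positions $\xi$ of $r=2$ or $3$ consecutive particles, and let $\psi_\xi$ be the resulting function of the others. Up to normalisation, $\|\psi_\xi\|$ is the square root $u$ of the probability of the $r-1$ gaps in $\xi$.

Take the inner product of the eigenvalue equation with $\psi_\xi$. The remaining particles, viewed as a system of their own, contribute at least $G\|\psi_\xi\|^2$. The potential between the two groups is nonnegative. Removing $r$ particles lowers $D$ by at most $2r$. Applying Cauchy–Schwarz to the moves of $\xi$ gives

$$
(2r-3rm+v)\,u\le2r\,\mathcal Pu.\tag{A4}
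$$

Here $v\ge0$ is the potential within the group. The operator $\mathcal P$ averages over the $2r$ moves, with $u=0$ when a gap is nonpositive.

For $m\le1/3$, drop $v$ and iterate $s=\lfloor1/m\rfloor$ times. Since $\|u\|_2=1$, this gives $u(z)^2\le C\,\mathcal P^{2s}(z,z)$ for every gap vector $z$.

After rounding, $\mathcal P$ is the relative motion of $r$ walkers killed when they meet. Its return probability is at most the free one, $Cs^{-(r-1)/2}$. By the reflection principle [14] it is also a Fourier integral containing the square of an antisymmetrised plane wave. That wave vanishes to order $r(r-1)/2$ wherever the symbol of the walk has modulus one. Hence $\mathcal P^{2s}(z,z)\le C_zs^{-(r^2-1)/2}$, and

$$
u(z)^2\le\min\big(C\nu^{r-1},\,C_z\nu^{r^2-1}\big).
$$

For $m>1/3$ this follows trivially from $u\le1$. Inserting it into the right side of (A4), with $v=\lambda$ or $v\ge g$, gives the remaining claims. ∎

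We use the lemma through the following consequence of the variational principle. Suppose that at every value of a parameter, the derivative of a smooth family of Hermitian matrices has nonpositive expectation in some lowest eigenvector. Then the lowest eigenvalue is nonincreasing in that parameter.

## Appendix B: Proof of Theorem 3

### 1. Strong contact repulsion

We first show that there is an absolute constant $\lambda_0$ such that, for all $N$,

$$
K+\lambda_0Q-\mu N-\tfrac14PD\ge G_* .\tag{B1}
$$

Suppose $Q=0$ and $D\ge2$. Then $M=(L-D)/2\ge N\ge D$, so $M\ge L/3$. By (A1), (A2) and $L\ge C\nu^{-3}$,

$$
K-\mu N\ge-PM-C/L\ge G_*+PD/3 .
$$

For $D=0$ the same final bound follows from (A2).

Now consider $K+\lambda Q-\mu N-\sigma(\lambda)D$ with $\sigma(\lambda)=P/3-C\nu^3/\lambda$, where $C$ is the constant of Lemma 1(a). By that lemma its lowest eigenvalue is nonincreasing for $\lambda$ above an absolute constant. Its limit as $\lambda\to\infty$ is at least $G_*$, by the bound just proved. Choosing $\lambda_0$ with $\sigma(\lambda_0)\ge P/4$ gives (B1).

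### 2. Repulsion generated by $W$

On three adjacent sites, a term of $W$ gives the squared difference of the amplitudes of $110$ and $011$. It also gives energy $2$ to $111$, of which we assign one unit to each of the two contacts.

Put $\ell_k=x_{k+2}-x_{k-1}$. With the other particles fixed, the contact $(k,k+1)$ has $\ell_k-2$ possible positions. Its share of $W$ is exactly the Dirichlet Laplacian on these positions. The lowest eigenvalue is $4\sin^2[\pi/(2\ell_k-2)]\ge8/\ell_k^2$.

By Eq. (3) it therefore suffices to prove, for $N=N_*$,

$$
\mathcal H:=K-\mu N+\sum_{k\in S}v_k\ge G_*+\tfrac18PD,\qquad v_k=\Big(\frac8{\varepsilon\ell_k^2}-2\Big)\mathbf 1[y_k=1].\tag{B2}
$$

### 3. Contacts in long empty intervals

The potential $v_k$ is attractive when $\ell_k$ is large. We show that the cost of the empty interval compensates for this.

Let $\ell_0=B\nu^{-1}\ln(1/\nu)$, with an absolute constant $B$ fixed below. Take $c$ in Theorem 3 so small that $2/(\varepsilon\ell_0^2)\ge\lambda_0+2$. Define $\tan\vartheta_k=e^{\nu(\ell_k-\ell_0)}$. For a lowest eigenvector $\psi$ of $\mathcal H$ and a subset $\mathcal I\subset S$, set

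$$
\psi_{\mathcal I}=\psi\prod_{k\in\mathcal I}\sin\vartheta_k\prod_{k\in S\setminus\mathcal I}\cos\vartheta_k .
$$

Then $\sum_{\mathcal I}\psi_{\mathcal I}^2=\psi^2$. As in the IMS localisation formula [15], splitting $\psi$ in this way costs $2\psi\psi'[1-\prod_k\cos(\vartheta_k-\vartheta_k')]$ on each move, where primes denote values after the move. A move changes at most two of the $\vartheta_k$, each by at most $C\nu\sin\vartheta_k$. Hence

$$
\langle\mathcal H\rangle\ge\sum_{\mathcal I}\langle\psi_{\mathcal I},\mathcal H\psi_{\mathcal I}\rangle-C\nu^2\sum_{k\in S}\langle\sin^2\vartheta_k\rangle.\tag{B3}
$$

Fix $\mathcal I$, and call the particles $k-1,\dots,k+2$ with $k\in\mathcal I$ *frozen*. The hopping operator of one particle, plus $2$, is at least the number of its blocked moves. This cancels the attraction $v_k\ge-2\cdot\mathbf 1[y_k=1]$ for $k\in\mathcal I$, at a cost $m$ per frozen particle. For the other walls we use

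$$
v_k\ge\lambda_0\mathbf 1[y_k=1]-(\lambda_0+2)\mathbf 1[\ell_k>2\ell_0].
$$

Now fix the frozen positions. The remaining particles avoid the arcs $[x_{k-1},x_{k+2}]$ with $k\in\mathcal I$. The union of these arcs has at most $|\mathcal I|$ components and total length at least $\frac13\sum_{k\in\mathcal I}\ell_k$. If it is the whole ring, cut it at a frozen particle.

Delete the frozen particles, which lowers $D$ by at most $8|\mathcal I|$. Fill the interior of each component with the one-sublattice minimiser of (A3). This creates no contact and does not lower $D$. For a component of length $\ell$ it lowers $K-\mu N$ by at least $P\ell/2-m$.

Applying (B1) to the resulting state shows that $\langle\psi_{\mathcal I},\mathcal H\psi_{\mathcal I}\rangle$ is at least the expectation in $\psi_{\mathcal I}$ of

$$
G_*+\tfrac14PD+\sum_{k\in\mathcal I}\big(\tfrac16P\ell_k-C\nu^2\big)-(\lambda_0+2)\sum_{k\in S\setminus\mathcal I}\mathbf 1[\ell_k>2\ell_0].
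$$

Insert this into (B3). In addition to $P/4$, each wall contributes the expectation of

$$
\big(\tfrac16P\ell_k-C\nu^2\big)\sin^2\vartheta_k-(\lambda_0+2)\mathbf 1[\ell_k>2\ell_0]\cos^2\vartheta_k .
$$

The first term is negative only for $\ell_k\le C/\nu$, where $\sin^2\vartheta_k\le C\nu^{2B}$. In the second, $\cos^2\vartheta_k\le\nu^{2B}$. Since $\nu\le1/2$, a large $B$ makes their sum at least $-P/8$. This proves (B2) and Theorem 3. ∎

## Appendix C: Proof of Theorem 2

Suppose the theorem fails for some $\eta$, and put $\lambda=2-4\varepsilon$. By Eq. (2) and $W\ge0$, there is then a sequence of systems with

$$
n\to0,\qquad N_*\to\infty,\qquad\varepsilon\le(1-\eta)\pi^2n^2/15,\qquad0\le\sigma_0=o(n^5),
$$

in which $K+\lambda Q-\mu N-\sigma_0D$ has an eigenvalue below $G_*$. We derive a contradiction.

### 1. Removing close triples

Fix $R$. Any triple counted by $Y$ lies in an arc of length $R$ that contains three consecutive particles with a wall between two of them. So the eigenvectors of Lemma 1 satisfy $\langle Y\rangle\le C_Rn^8D/(1+g)^2$.

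Add $gY$ to the operator and take $\sigma=\sigma_0+C_Rn^8g/(1+g)$. The lowest eigenvalue is then nonincreasing in $g$. Let $\psi$ be a limit of lowest eigenvectors as $g\to\infty$. It is supported on $Y=0$ and inherits the first bound of Lemma 1(b). It also satisfies

$$
\langle K+\lambda Q\rangle-\mu N-\sigma D<G_*,\qquad\sigma=o(n^5).\tag{C1}
$$

We next check that $N/N_*\to1$. Let $M=(L+D)/2\le L$. With $a=-\frac{N-1}2,\dots,\frac{N-1}2$,

$$
E(N,M)+2N=\sum_a4\sin^2\frac{\pi a}M\ge\frac{4N(N^2-1)}{3L^2}.
$$

Together with (A1), (C1) and $D\le N$, this gives $N\le CN_*$, and hence $2M/L\to1$. Dividing (C1) by $4\pi^2n^2N_*$ now gives $s^3/3-s\le-2/3+o(1)$ for $s=N/N_*$. Therefore $s\to1$.

By (A2), Eq. (C1) implies

$$
\langle K+\lambda Q\rangle<E_0(N)+\sigma D,\tag{C2}
$$

so $D>0$. Also $E_0(N)-E(N,M)\le Cn^3D$. Hence

$$
\langle K\rangle-E(N,M)\le Cn^3D,\qquad\langle Q\rangle\le Cn^3D.\tag{C3}
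$$

### 2. The energy of a contact

Write $\psi=Ff$. Let $\mathcal D_k=\sum FF'(f-f')^2$, summed over unordered pairs of configurations that differ by a move of particle $k$. Equation (6) gives the identity

$$
\langle K+2Q\rangle-E_0(N)=\sum_k\mathcal D_k+\sum_{k\in S}\Big\langle\mathbf 1[y_k=1]\Big(2-\frac{F_++F_-}F\Big)\Big\rangle,\tag{C4}
$$

where $F_\pm$ is $F$ with the contact $(k,k+1)$ shifted by $\pm1$. Define $q_k=\sum_{i\ne k,k+1}d_i^{-2}$, where $d_i$ is the distance on the ring from $x_i$ to the midpoint of gap $k$.

**Lemma 2.** *For each $\zeta\in(0,1)$ there is $R$ such that, for large $L$ and $\psi$ supported on $Y=0$,*

$$
\langle K+2Q\rangle-E_0(N)\ge\frac1{10}\sum_k\mathcal D_k+(1-\zeta)\sum_{k\in S}\langle\mathbf 1[y_k=1]q_k\rangle .
$$

*Proof.* Assign $\frac9{20}(\mathcal D_k+\mathcal D_{k+1})$ to wall $k$. This leaves at least one tenth of each $\mathcal D_k$ unused. Fix all particles except $k$ and $k+1$. As a function of these two,

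$$
F(x,x')\propto\sin\frac{\pi(x'-x)}L\,w(x)w(x'),\qquad w(x)=\prod_{i\ne k,k+1}\Big|\sin\frac{\pi(x-x_i)}L\Big| .
$$

Put $\varphi_j=F(j,j+1)$, and define $h,\beta$ by $\varphi_{j\pm1}/\varphi_j=e^{\pm h-\beta/2}$. The potential in (C4) is then $2-2e^{-\beta/2}\cosh h$.

Let $r$ be an integer, fixed below before $R$. Where $\psi(j,j+1)\neq0$, all other particles are at distance at least $R$. The function

$$
-(\ln w)''=\sum_i\frac{(\pi/L)^2}{\sin^2[\pi(x-x_i)/L]}
$$

is therefore $O(1/R)$, and it varies by a factor $1+O(r/R)$ within distance $2r+2$ of $j$. It follows that

$$
2q_k[1-O(1/R)]\le\beta\le C/R .
$$

The mean slopes of $\ln\varphi$ on $[j,j+2r]$ and $[j-2r,j]$ are $h\mp r\beta[1+O(r/R)]$, respectively.

*Links.* Join the contacts at $j$ and $j+2r$ by moving first the right particle $r$ steps and then the left particle $r$ steps. These paths have no common edges. We use only those with $\psi\ne0$ at one end at least.

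Suppose the mean slope on a link is $h\ge0$; the other sign is symmetric. Up to factors $1+O(r^2/R)$, the weights $FF'$ along the path are

$$
y(y+2)\varphi_j^2e^{hy}\quad\text{and}\quad y(y+2)\varphi_j^2e^{h(4r-y)},\qquad y=1,3,\dots,2r-1 .
$$

The sum of their reciprocals is at most $\varphi_j^{-2}e^{-h}(1+2e^{-2h})/3$. By Cauchy–Schwarz, for large $R$ the link contributes at least

$$
\kappa(h)\big(\psi_j-e^{-2rh}\psi_{j+2r}\big)^2,\qquad\kappa(h)=\frac65\,\frac{e^h}{1+2e^{-2h}},
$$

where $\psi_j=\psi(j,j+1)$.

Use $(u-u')^2\ge(1-s)u^2+(1-1/s)u'^2$ with $s=e^{-2r\gamma h}$ and $\gamma=\gamma(h)\in(0,1]$. The link then contributes at least $a(h)\psi_j^2+a(-h)\psi_{j+2r}^2$, where for $h\ge0$

$$
a(h)=\kappa(h)(1-e^{-2r\gamma h}),\qquad a(-h)=\kappa(h)(1-e^{2r\gamma h})e^{-4rh}.
$$

By symmetry the same bound holds for negative slopes. The total coefficient of $\psi_j^2$ is thus

$$
2-2e^{-\beta/2}\cosh h+a(h-r\beta')+a(-h-r\beta''),\tag{C5}
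$$

with $\beta',\beta''=\beta[1+O(r/R)]$.

*Choice of $\gamma$.* At $\beta=0$ this coefficient is even in $h$. For $h\ge0$ it equals

$$
p(h)=\kappa(h)(1-e^{-2r\gamma h})(1-e^{-2r(2-\gamma)h})-(2\cosh h-2),
$$

which increases with $\gamma\in(0,1]$.

Define $\gamma_0$ by $4r^2\kappa(0)\gamma_0=\frac12+\frac\zeta4$. Take $r$ so large that $\gamma_0<1$ and $(\frac12+\frac\zeta4)(2-\gamma_0)>1$. Expanding to order $h^2$ shows that $\gamma=\gamma_0$ gives $p>0$ on some interval $(0,h_0]$. The choice $\gamma=1$ gives $p\ge(2\cosh h-2)/5$ for all $h$, because $(1+e^{-h})^2\ge1+2e^{-2h}$.

We take $\gamma(h)=\min(1,\gamma_0+h/h_0)$. Then $p\ge0$, and $p\ge ce^{|h|}$ outside any fixed neighbourhood of zero. The function $a$ is continuous and piecewise smooth, with $|a'|\le Ce^{|h|}$. Moreover $2ra'(h)\to\frac12+\frac\zeta4$ as $h\to0$.

For $h$ in a small neighbourhood of zero and large $R$, (C5) is therefore at least $(\frac12-\frac\zeta3)\beta$. Outside that neighbourhood $p$ dominates the corrections, which are $O(\beta e^{|h|})$, and the same bound holds. For large $R$ this is at least $(1-\zeta)q_k$. ∎

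Take $\zeta=\eta/2$ and the corresponding $R$. Put $\mathcal Q=\sum_{k\in S}\langle\mathbf 1[y_k=1]q_k\rangle$. Equations (C2), (C3) and Lemma 2 give

$$
\frac1{10}\sum_k\mathcal D_k+(1-\zeta)\mathcal Q\le4\varepsilon\langle Q\rangle+o(n^5)D\le Cn^5D.\tag{C6}
$$

### 3. Spreading the contacts

In the spirit of Dyson's lemma [16], we replace contacts by observables on the scale $1/n$. Fix a small $\delta$ and a large $B$.

Let $J_k$ be the indicator that $y_k\equiv1\pmod4$ and $\delta/2\le ny_k\le\delta$. Let $Z=\sum y^2$, summed over these values of the gap. Define

$$
\tilde q_k=\min\Big(B,\ \sum_{i\ne k,k+1:\ n\hat d_i\le B}(n\hat d_i)^{-2}\Big),
$$

where $\hat d_i\ge d_i$ is the distance after all odd gaps have been rounded up. Then $n^2\tilde q_k\le q_k$.

With the other particles fixed, open a contact symmetrically to $(j-2i,\,j+1+2i)$. This leaves $\tilde q_k$ unchanged. Write $\psi^{(i)}$ and $(4i+1)\Gamma_i$ for the values of $\psi$ and $F$ there. The sequence $\Gamma_i$ is nonincreasing, because $w$ is log-concave and $\sin(\pi y/L)/y$ decreases.

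Steps $i$ and $i+1$ are joined through either of two intermediate configurations. By log-concavity of the sine, at one of them $F$ is at least the geometric mean of its values at the two steps. Choose that one. Paths from different contacts have no common edges.

Since $\sum_i2/(4i+1)^2<3$, Cauchy–Schwarz gives

$$
\Big|\frac{\psi^{(i)}}{4i+1}-\frac{\Gamma_i}{\Gamma_0}\psi^{(0)}\Big|^2\le3\sum_{\rm path}FF'(f-f')^2.\tag{C7}
$$

Use $\Gamma_i\le\Gamma_0$, multiply by $\tilde q_k$, and sum over configurations and walls. Then average over $y=4i+1$ with weights $y^2/Z$. By (C6),

$$
Z^{-1}\sum_{k\in S}\langle J_k\tilde q_k\rangle\le(1+\delta)n^{-2}\mathcal Q+o(n^3)D.\tag{C8}
$$

For a bound in the other direction, consider contacts with $q_k\le n^2/\delta$. All other particles are then at distance at least $\sqrt\delta/n$. The pair can be opened up to $y=\delta/n$, and $\Gamma_i/\Gamma_0\ge1-C\delta$ along the way. By (C6), the expected number of other contacts is at most $C\delta n^3D$. So (C7) also gives

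$$
\langle Q\rangle\le(1+C\delta)Z^{-1}\sum_{k\in S}\langle J_k\rangle+[C\delta+o(1)]n^3D,\tag{C9}
$$

with $C$ independent of $\delta$ and $B$.

### 4. Evaluating the coefficient

By (C3), the rounded state satisfies the hypothesis of Lemma 3 in Appendix D. Along a subsequence, the averages over $S$ of $\langle J_k\rangle$ and $\langle J_k\tilde q_k\rangle$ are therefore $\alpha\langle J\rangle_0+o(1)$ and $\alpha\langle J\tilde q\rangle_0+o(1)$. Here $\langle\cdot\rangle_0$ refers to the Fermi sea, and $\alpha$ does not depend on $\delta$ or $B$. Lemma 1(b) implies $\langle y_{k-1}+y_k\rangle\ge c/n$, so $\alpha>0$.

Measured in units of $1/n$, the Fermi sea converges to the determinantal process with kernel

$$
\frac{\sin\pi(s-s')}{\pi(s-s')}=\sum_{l\ge0}(2l+1)j_l(\pi s)j_l(\pi s'),
$$

where the $j_l$ are spherical Bessel functions. Its gap density is $\pi^2s^2/3$ at small $s$. Hence $\langle J\rangle_0/(Zn^3)\to2\pi^2/3$ as $n\to0$ and then $\delta\to0$.

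In this limit, conditioning on $J$ places a double point at the origin. That restricts the kernel to functions vanishing to second order there, which removes the terms $l=0,1$. As $B\to\infty$, monotone convergence gives

$$
\frac{\langle J\tilde q\rangle_0}{\langle J\rangle_0}\to\sum_{l\ge2}(2l+1)\int_{\mathbb R}\frac{j_l(\pi s)^2}{s^2}\,ds=\sum_{l\ge2}\frac{2\pi^2}{(2l-1)(2l+3)}=\frac{4\pi^2}{15}.
$$

We used $(2l+1)j_l(z)/z=j_{l-1}(z)+j_{l+1}(z)$ and $\int_{\mathbb R}j_lj_{l'}=\pi\delta_{ll'}/(2l+1)$.

Insert (C8) and (C9) into (C6) and divide by $n^5D$. Take $n\to0$, $\delta\to0$ and $B\to\infty$, in that order. The result is

$$
\Big(1-\frac\eta2\Big)\frac{4\pi^2}{15}\le(1-\eta)\frac{4\pi^2}{15},
$$

a contradiction. ∎

## Appendix D: Local statistics at prescribed labels

The walls may form an arbitrarily sparse set of labels, so averages over all particles do not suffice. Tao [17] treated the related problem of a single random-matrix gap by decoupling the counting function from the local statistics. We follow that idea, but assume only a bound on the energy.

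In this appendix $K$ is nearest-neighbour hopping of $N$ labelled hard-core particles on a ring of $M$ sites. The gaps are $z_k$, and $\rho=N/M$.

**Lemma 3.** *Take a sequence of normalised translation-invariant states $\psi$ and of sets $S$ of $D\ge1$ labels, with $\rho\to0$, $N\to\infty$ and*

$$
\langle K\rangle-E(N,M)=o(\rho^2)D .
$$

*Along a subsequence, $(\rho/D)\sum_{k\in S}\langle z_{k+j}\rangle$ has a finite limit $\alpha$ independent of $j$, and*

$$
D^{-1}\sum_{k\in S}\langle O_k\rangle=\alpha\langle O\rangle_0+o(1).
$$

*Here $O_k$ is any uniformly bounded function of the configuration seen from particle $k$ within distance $O(1/\rho)$, vanishing unless $\rho z_k$ lies in a fixed compact subset of $(0,\infty)$. The quantity $\langle O\rangle_0$ is its mean per particle in the infinite Fermi sea of density $\rho$.*

*Proof. Step 1: mean gaps.* Take $\mu=-2\cos\pi\rho$ and the corresponding $P$, so that $E(N,M)-\mu N\le-PM$. Freeze the particles $k$ and $k+1$ for $k\in S+j$, bounding the hopping of each by $-2$. The gaps $z_k$ contain no particles, and (A3) applies to the remaining intervals. Thus

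$$
\langle K\rangle-\mu N\ge-PM+P\sum_{k\in S+j}\langle z_k\rangle-C\rho^2D .
$$

It follows that $\sum_{k\in S+j}\langle z_k\rangle\le CD/\rho$, uniformly in $j$.

*Step 2: fermions.* Cut the ring opposite site $0$. A labelled configuration is a set of occupied sites together with the label, in $\mathbb Z_N$, of the leftmost particle. After a Fourier transform in this label, $K$ is a direct sum of free-fermion Hamiltonians with twisted boundary conditions.

In each summand, the Riemann sum for the minimum of $K-\mu N$ equals $-PM+O(\rho^2/N)$. The excitation energy above these Fermi seas is therefore $o(\rho^2)D$. For any fixed $c>0$, the mean number of particle and hole excitations farther than $c\rho$ from the Fermi points is $o(D)$.

Let $\theta$ be the label of the last particle at or to the left of site $0$. It equals the leftmost label, minus one, plus the number of particles on sites $\le0$. This formula defines it for every fermion number. Set

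$$
\Psi=\sqrt{N/D}\,\bigoplus_{k\in S}\psi,\qquad\Psi_j=\sqrt{N/D}\,\bigoplus_{k\in S}\mathbf 1[\theta=k+j]\,\psi .
$$

We call $\Psi_j$ the $j$th component of $\Psi$. Translation invariance and Step 1 give

$$
\|\Psi_j\|^2=\frac\rho D\sum_{k\in S}\langle z_{k+j}\rangle\le C .
$$

Pass to a subsequence along which $\|\Psi_0\|^2\to\alpha$.

For $\chi\in L^2(\mathbb R)$, let $\hat c(\chi)$ annihilate the orbital $\rho^{-1/2}\int_{\rho(x-1)}^{\rho x}\chi$ on the cut ring. Its norm is at most $\|\chi\|$, and the anticommutators converge to the $L^2$ inner products. Let $\chi_-$ and $\chi_+$ be the restrictions to the negative and positive half-lines. Let $\Pi$ project onto frequencies in $[-\pi,\pi]$.

Suppose the Fourier transform of $\chi$ is smooth and compactly supported outside $[-\pi,\pi]$. Up to an error of norm $O(N^{-2})$ from the cut, the orbital has momentum amplitudes $O(N^{-1/2})$, all outside the Fermi sea and away from its edges. The one-body density matrix is diagonal in momentum, so $\|\hat c(\chi)\psi\|^2=o(D/N)$. The same argument applies to $\hat c^\dagger(\chi)$ inside the sea.

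Taking components, and extending by density, we obtain uniformly in $j$

$$
\begin{aligned}
\hat c(\chi_-)\Psi_{j+1}+\hat c(\chi_+)\Psi_j&\to0&&\text{if }\Pi\chi=0,\\
\hat c^\dagger(\chi_-)\Psi_{j-1}+\hat c^\dagger(\chi_+)\Psi_j&\to0&&\text{if }\Pi\chi=\chi .
\end{aligned}\tag{D1}
$$

*Step 3: independence of the label.* Let $A$ be a function of the occupations in a fixed window $|\rho x|\le b$, with $|A|\le1$. We claim that, uniformly in $A$,

$$
\langle\Psi_{j+1},A\Psi_{j+1}\rangle-\langle\Psi_j,A\Psi_j\rangle\to0.\tag{D2}
$$

For any integer $s$ and any $\zeta>0$, there are normalised functions $l_1,\dots,l_s$ to the left of the window and $r_1,\dots,r_s$ to its right, with disjoint supports and

$$
\|(1-\Pi)(r_a+l_a)\|+\|\Pi(r_a-l_a)\|\le\zeta .
$$

To construct them, note that $(x-i0)^{-1/2}$ has only negative frequencies and $(x+i0)^{-1/2}$ only positive ones. The two agree for $x>0$ and differ by a sign for $x<0$. Restricted to $\Lambda<|x|<\Lambda'$, each has norm $[2\ln(\Lambda'/\Lambda)]^{1/2}$, while the part with frequencies of the wrong sign has norm $O(1)$. Multiply the first by $e^{i\pi x}$, normalise its two halves, and take $\Lambda$ and $\Lambda'/\Lambda$ large. Use disjoint ranges for different $a$.

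Let $\mathcal E$ project onto the state of these $2s$ orbitals in which every $r_a+l_a$ is filled and every $r_a-l_a$ is empty. The operator $1-\mathcal E$ is a finite sum of products of mode operators, each ending on the right in $\hat c^\dagger(r_a+l_a)$ or $\hat c(r_a-l_a)$. Each factor changes $\theta$ by at most one. By (D1), every component of $(1-\mathcal E)\Psi$ therefore has norm at most $C_s\zeta+o(1)$.

In $\mathcal E\Psi$, the number of particles in the orbitals $l_a$ has the binomial law $\beta_i=2^{-s}\binom si$. It is independent of all other degrees of freedom, including those on which $A$ acts. Hence

$$
\langle\Psi_j,A\Psi_j\rangle=\sum_i\beta_i\,\omega_{j-i}(A)+O(C_s\zeta)+o(1),
$$

where $\omega_j(A)$ is the contribution of the other degrees of freedom and $|\omega_j(A)|\le\omega_j(1)$.

Taking $A=1$ and $\zeta$ small shows that $\omega_j(1)$ sums to at most $C\sqrt s$ over any $\sqrt s$ consecutive indices. Also $|\beta_{i+1}-\beta_i|\le Cs^{-1}e^{-c(i-s/2)^2/s}$. The difference in (D2) is thus at most $Cs^{-1/2}+C_s\zeta+o(1)$ in modulus. Letting $\zeta\to0$ and then $s\to\infty$ proves (D2). In particular $\|\Psi_j\|^2\to\alpha$ for every $j$.

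*Step 4: identifying the state.* Put $\Phi=T^{-1/2}\sum_{0\le j<T}\Psi_j$, where $T\to\infty$ sufficiently slowly. By (D2), $\langle\Phi,A\Phi\rangle-\langle\Psi_0,A\Psi_0\rangle\to0$.

Apply an annihilator of the Fermi sea to $\Phi$. By (D1), only two boundary terms survive, and they are $O(T^{-1/2})$. Normal ordering then shows that the expectation in $\Phi$ of any fixed polynomial in $\hat c(\chi)$ and $\hat c^\dagger(\chi)$ tends to $\alpha$ times its Fermi-sea value.

To pass from polynomials to $A$, we show that the high modes of the window are empty. Let $e_i$ be the discrete Fourier modes of either half of the window, with $i$ the signed frequency index. Each lives on one side of the origin, so $\hat c(e_i)\Psi_j$ is a component of $\hat c(e_i)\Psi$. Write $e_i=e_i'+e_i''$, where $e_i'$ is obtained with a smooth momentum filter equal to one for $|p|\le2\pi\rho$ and zero for $|p|\ge3\pi\rho$.

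The components of $\hat c(e_i')\Psi$ have squared norm at most $C\|e_i'\|^2\le C/i^2$. For the remainder, translation invariance gives

$$
\sum_i\|\hat c(e_i'')\psi\|^2\le\frac CN\sum_{|p|>2\pi\rho}\langle n_p\rangle+O(N^{-2})=o(D/N).
$$

So the expected number of particles in modes with $|i|>i_0$ is at most $C/i_0+o(1)$ in $\Phi$. The same holds in the Fermi sea.

Both states, restricted to the window, are therefore within $O(i_0^{-1/2})+o(1)$ in trace norm of states on finitely many modes. On those modes every operator is a polynomial. Letting $i_0\to\infty$ gives

$$
\langle\Psi_0,A\Psi_0\rangle=\alpha\langle A\rangle_{\rm sea}+o(1).
$$

Finally take $A=O_\theta/(\rho z_\theta)$, which is a bounded function of a fixed window. By translation invariance the left side equals $D^{-1}\sum_{k\in S}\langle O_k\rangle$, and $\langle A\rangle_{\rm sea}=\langle O\rangle_0$. ∎
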